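\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\rc}{\mathcal{RC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\bl}{\overline{\ell}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\lhs}{\lh_{\mathrm{sp}}}
\newcommand{\lb}{\operatorname{lb}}
\newcommand{\ls}{\operatorname{ls}}
\newcommand{\lx}{\operatorname{lx}}
\newcommand{\deltas}{\delta_{\mathrm{sp}}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\cc}{\operatorname{cc}}
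\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title[A rank one proof of the RC bijection]{A rank one proof of the rigged configuration bijection for nonexceptional affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okado, Schilling and Scrimshaw constructed the rigged configuration bijection for all tensor products of Kirillov--Reshetikhin crystals of nonexceptional affine type and deduced the $X=M$ conjecture. We give a short proof of their theorem. Tensoring with maximal elements and applying combinatorial $R$-matrices reduces the simply-laced bijection to the $\mathfrak{sl}_2$ algorithm. Compatibility with diagram folding then becomes a parity check, and the recursive description of the bijection is derived afterwards.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rigged configurations first appeared in the work of Kerov, Kirillov and Reshetikhin on the Bethe ansatz~\cite{KKR}, together with a bijection to tableaux. In the language of crystals, the other side of the bijection is the set of paths, that is, of classically highest weight elements in a tensor product of Kirillov--Reshetikhin (KR) crystals. The $X=M$ conjecture~\cite{HKOTY,HKOTT} says that, in every affine type, paths counted by energy and rigged configurations counted by cocharge have the same generating function.

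For arbitrary tensor products, the bijection is due to Kirillov, Schilling and Shimozono in type $A_n^{(1)}$~\cite{KSS} and to Okado, Sakamoto, Schilling and Scrimshaw in type $D_n^{(1)}$~\cite{OSSS}. In the other nonexceptional types, it was found for powers of $B^{1,1}$ in~\cite{OSSh-bij}, for single rows in~\cite{SSh}, for single columns in~\cite{OSSh-vir,Scr}, and for one tensor factor in~\cite{SS}.

The general nonexceptional case is the main theorem of Okado, Schilling and Scrimshaw~\cite{OSS}. Paths and rigged configurations both embed into an ambient type $A$ or $D$. The theorem says that the ambient bijection matches the two images, and that the resulting bijection $\Phi$ is computed by four elementary operations on each side. The proof in~\cite{OSS} lifts all of these operations to the ambient type, by formulas that depend on the type and on the node, and checks that every lift preserves the image. Type $B_n^{(1)}$ needs a further ambient operation, which is justified by commuting it with right-handed versions of the other operations. The comparison of the box-removing operations with their lifts draws on several earlier papers.

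Our purpose is to prove the same theorem without lifting the operations. The idea is the following. A maximal element placed at the left end of a path preserves riggings, and one placed at the right end preserves coriggings. The combinatorial $R$-matrix does not change the rigged configuration at all. Fix a node $a$. We add a column of colour $a$ on the right, add columns of all other colours on the left, and use $R$ to carry the column of colour $a$ to the left end. Now no string of any other colour is singular, so this column is removed by the $\mathfrak{sl}_2$ algorithm. By induction, the matching of the two images reduces to a statement about at most two steps of that algorithm (Lemma~\ref{lem:parity}).

Once $\Phi$ is known to exist, its recursive description is much easier to obtain. The two splitting operations follow from $R$-invariance by one short argument for all types. The only remaining computation is the comparison with the map $\delta$ of~\cite{OSSh-bij}, which is itself defined type by type. That comparison is shortened by knowing in advance that the answer lies in the image of the embedding.

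Our inputs are the bijections of types $A$ and $D$ with their $R$-invariance, and the embeddings of crystals and of rigged configurations. All of these are also inputs to~\cite{OSS}. No statement proved in~\cite{OSS} is used.

Several ideas are borrowed. The effect of maximal elements on riggings is the mechanism behind the linearization of box-ball systems in~\cite{KOSTY}, and $R$-matrices were used to recover rigged configurations in type $A$ in~\cite{Sak}. The view of $\delta$ as two ambient passes is found in~\cite{OSSh-vir,SSh,OSS}. The observation that a doubled string is selected twice in a row is found in~\cite{O15}. It is remarked in~\cite{OSS} that types $D_{n+1}^{(2)}$ and $A_{2n-1}^{(2)}$ can be treated by diagram symmetry alone. That argument does not see the parity conditions of the other four types. What we add is the reduction to rank one (Lemma~\ref{lem:reduction}) and its use, together with Lemma~\ref{lem:local}, to prove the whole theorem.

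The paper has three further sections. Section~\ref{sec:background} fixes notation and states the results that we quote. Section~\ref{sec:bijection} proves the main theorem. Section~\ref{sec:XM} deduces $X=M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

\subsection{Kirillov--Reshetikhin crystals}

Let $\g$ be of nonexceptional affine type, with index set $I=I_0\sqcup\{0\}$ labelled as in~\cite{OSS}. On $b_2\ot b_1$, the operator $e_i$ acts on $b_2$ exactly when $\varepsilon_i(b_2)>\varphi_i(b_1)$, and $f_i$ acts on $b_2$ exactly when $\varepsilon_i(b_2)\geqslant\varphi_i(b_1)$.

The KR crystal $B^{r,s}$ is multiplicity free as a classical crystal~\cite{FOS}. Its \defn{maximal element}, the unique element of highest classical weight, is written $u^{r,s}$ or $u$. A tensor product $B$ of KR crystals is connected~\cite{O13}, and its maximal element is the tensor product of the maximal elements. If $B'$ has the same factors in another order, the \defn{combinatorial $R$-matrix} $R\colon B\to B'$ is the unique affine crystal isomorphism. It preserves maximal elements.

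A \defn{path} is an element killed by $e_a$ for all $a\in I_0$. We write $\p(B)$ for the set of paths and $\p(B,\lambda)$ for those of weight $\lambda$. A tensor product of paths is a path, and deleting the leftmost factor of a path leaves a path. If $z$ is a path and $a\in I_0$, then
\begin{equation}\label{eq:tail}
f_a(z\ot b)=z\ot f_ab\qquad\text{whenever } f_ab\neq0.
\end{equation}

The \defn{spin columns} are $B^{n-1,1}$ and $B^{n,1}$ in type $D_n^{(1)}$, and $B^{n,1}$ in types $B_n^{(1)}$ and $D_{n+1}^{(2)}$. Elements of $B^{1,1}$ are \defn{letters}. An element of $B^{r,s}$ is represented by its \defn{KR tableau}, which is an $r\times s$ array of letters or a row of $s$ spin columns (see Section~\ref{sec:ops}). It is read from left to right, and upwards in each column.

Four operations act on the leftmost factor of a path. The maps $\lh$ and $\lhs$ delete a letter and a spin column, respectively. The maps
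\[
\lb\colon B^{r,1}\to B^{1,1}\ot B^{r-1,1},\qquad \ls\colon B^{r,s}\to B^{r,1}\ot B^{r,s-1}
\]
split off the bottom letter of a nonspin column and the first column of a tableau.

\subsection{The bijection in types $A$ and $D$}

Let $X$ be $A_N^{(1)}$ or $D_N^{(1)}$. We call its classical nodes \defn{colours} and write $c\sim d$ for adjacency. A \defn{rigged configuration} for $B$ consists of a finite multiset of \defn{strings} $(j,x)$ of each colour $c$. The \defn{length} $j\geqslant1$ and the \defn{rigging} $x$ are integers with $0\leqslant x\leqslant p_j^{(c)}$, where
\begin{equation}\label{eq:vacancy}
p_j^{(c)}=\sum_{\text{factors }B^{c,s}}\min(j,s)-2Q_j^{(c)}+\sum_{d\sim c}Q_j^{(d)}.
\end{equation}
Here $Q_j^{(c)}$ is the sum of $\min(j,k)$ over the lengths $k$ of the strings of colour $c$. All the \defn{vacancy numbers} $p_j^{(c)}$ are then nonnegative, since $p^{(c)}$ is concave between consecutive lengths of strings and nondecreasing after the last one. The weight is $\sum_cp_\infty^{(c)}\varpi_c$. We write $\rc(B)$ and $\rc(B,\lambda)$ for the sets of rigged configurations.

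The \defn{corigging} of a string is $y=p_j^{(c)}-x$. The string is \defn{singular} if $y=0$ and \defn{quasisingular} if $y=1$. For rigged configurations $\rho,\rho'$, possibly for different tensor products, $\rho\approx\rho'$ means that they have the same strings with the same riggings.

The counterparts of $\lh,\lhs,\lb,\ls$ are as follows.
\begin{itemize}
\item The maps $\delta$ and $\deltas$ walk in the classical crystal graph of the leftmost factor, starting at $u$. At each vertex, consider the singular strings that have not yet been selected, are at least as long as the last one selected, and have the colour of an outgoing arrow. Select a shortest one and follow its arrow. When there is none, the current vertex is \defn{returned} and the factor is deleted. Each selected string then loses a box and is made singular. All other riggings are kept.
\item The map $\beta$ replaces $B^{r,1}$ by $B^{1,1}\ot B^{r-1,1}$ and adds a singular string of length $1$ in each colour $c<r$. It changes no vacancy number.
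\item The map $\gamma$ replaces $B^{r,s}$ by $B^{r,1}\ot B^{r,s-1}$ and keeps all strings and riggings.
\end{itemize}
This form of $\deltas$ is the one used in~\cite{OSS}. It is shown in~\cite{Scr} to agree with the original one.

\begin{theorem}[\cite{KSS,OSSS}]\label{thm:AD}
In types $A_N^{(1)}$ and $D_N^{(1)}$ there are weight-preserving bijections $\Phi^X\colon\p(B)\to\rc(B)$ that carry $\lh,\lhs,\lb,\ls$ to $\delta,\deltas,\beta,\gamma$. The element returned by $\delta$ or $\deltas$ is the deleted factor. Moreover $\Phi^X\circ R=\Phi^X$.
\end{theorem}

In these types $\ls$ is an embedding of classical crystals with $\ls(u)=u\ot u$.

\subsection{Virtual crystals and virtual rigged configurations}\label{sec:virtual}

Types $C_n^{(1)}$, $A_{2n}^{(2)}$, $A_{2n}^{(2)\dagger}$, $D_{n+1}^{(2)}$ have \defn{ambient type} $X=A_{2n-1}^{(1)}$. A node $a\in I_0$ corresponds to the set of colours $O_a=\{a,2n-a\}$. Types $B_n^{(1)}$ and $A_{2n-1}^{(2)}$ have ambient type $X=D_{n+1}^{(1)}$, with $O_a=\{a\}$ for $a<n$ and $O_n=\{n,n+1\}$. Always $O_0=\{0\}$, and no two colours in $O_a$ are adjacent.

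The scaling factor $\gamma_a$ equals $2$ for $a<n$ in type $B_n^{(1)}$, for $a\in\{0,n\}$ in type $C_n^{(1)}$, for $a=n$ in type $A_{2n}^{(2)}$, and for $a=0$ in type $A_{2n}^{(2)\dagger}$. Otherwise it equals $1$.

Table~\ref{tab:nodes} sorts the nodes $a\in I_0$ into five kinds and defines an ambient crystal $\hB^{a,s}$. It refers to two conditions on a multiset of pairs $(j,x)$:
\[
(E_0)\quad\text{every $x$ is even};\qquad\qquad (E_1)\quad\text{every $j+x$ is even}.
\]

\begin{table}[ht]
\small
\begin{tabular}{clll}
kind & nodes & $\hB^{a,s}$ & condition on the strings\\ \hline
I & $a<n$ in $A_{2n-1}^{(2)}$; $a=n$ in $D_{n+1}^{(2)}$ & $B^{a,s}$ & none\\
II & $O_a=\{c,c'\}$ with $c<c'$ & $B^{c,s}\ot B^{c',s}$ & equal in colours $c$, $c'$\\
III & $a=n$ in $A_{2n}^{(2)}$ & $B^{n,s}\ot B^{n,s}$ & $(E_0)$\\
IV & $a=n$ in $A_{2n}^{(2)\dagger}$ & $B^{n,s}\ot B^{n,s}$ & $(E_1)$\\
V & $a<n$ in $B_n^{(1)}$; $a=n$ in $C_n^{(1)}$ & $B^{a,2s}$ & $(E_0)$ and $(E_1)$
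\end{tabular}
\medskip
\caption{The five kinds of nodes.}\label{tab:nodes}
\end{table}

Let $\hB$ be obtained from $B$ by replacing each $B^{a,s}$ with $\hB^{a,s}$. By~\cite{OSSh-vir,O13,SS} there is an injection $\emb\colon B\to\hB$, defined factor by factor, which preserves maximal elements. For all $a\in I$ it carries $f_a$ to $\prod_{c\in O_a}f_c^{\gamma_a}$, and likewise for $e_a$. It satisfies $\varepsilon_c\circ\emb=\gamma_a\varepsilon_a$ and $\varphi_c\circ\emb=\gamma_a\varphi_a$ for $c\in O_a$.

Call the elements of its image \defn{virtual}. The virtual paths are the images of the paths. By connectedness, the virtual elements are those reached from the maximal element by the operators above. Hence an ambient $R$-matrix that permutes the factors $\hB^{a,s}$ preserves virtual elements and induces the $R$-matrix of type $\g$.

Call $\rho\in\rc(\hB)$ \defn{virtual} if, for each $a\in I_0$, its strings with colours in $O_a$ satisfy the condition in Table~\ref{tab:nodes}. The rigged configurations of type $\g$ are in bijection with the virtual ones by a map $\emb\colon\rc(B)\to\rc(\hB)$~\cite[Thm.~4.2]{OSSh-Kl}. It copies the $a$-th rigged partition to each colour in $O_a$, doubles the riggings and coriggings in kinds III--V, and doubles the lengths in kind V. The two maps $\emb$ act on weights by the same injective linear map. The reader may take this as the definition of $\rc(B)$.

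Suppose that the lengths agree at each node of kind II and are even at each node of kind V. By~\eqref{eq:vacancy}, the vacancy numbers then agree in kind II, and are even at every string in kinds III--V. This gives the following fact.
\begin{equation}\label{eq:corig}
\parbox{0.85\textwidth}{To test whether $\rho$ is virtual, one may replace riggings by coriggings in the conditions at any set of nodes.}
\end{equation}

\subsection{The operations in the remaining types}\label{sec:ops}

The maps $\beta$ and $\gamma$ are defined as in types $A$ and $D$. By a \defn{column of $r$ letters} we mean a nonspin $B^{r,1}$ or, for $r=n$ in type $D_{n+1}^{(2)}$, the crystal $B^{n,2}\cong B(2\varpi_n)$. The map $\beta$ applies to any such column with $r\geqslant2$. It preserves the weight and the vacancy numbers at the nodes $a<r$, and it lowers no vacancy number.

Next we restate the map $\delta$ of~\cite[\S4]{OSSh-bij}, measuring lengths and coriggings in $\emb(\rho)$ and looking at the colours $1,\dots,n$. The minimum of the empty set is $\infty$, and an infinite length selects nothing. Put $\ell_0=1$ and select singular strings of the following lengths, in this order:
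\begin{align*}
\ell_a&=\text{least length $\geqslant\ell_{a-1}$ in colour $a$} &&(a=1,\dots,n-1),\\
\bl_n&=\text{least length $\geqslant\ell_{n-1}$ in colour $n$},\\
\bl_a&=\text{least length $\geqslant\bl_{a+1}$ in colour $a$} &&(a=n-1,\dots,1).
\end{align*}
In ambient type $D$, the string selected by $\ell_a$ is not available for $\bl_a$. Boxes are removed as follows.
\begin{itemize}
\item \emph{Type $A_{2n-1}^{(2)}$.} Each selected string loses one box.
\item \emph{Ambient type $A$.} If $\bl_n=1$ (case (P)), one singular string of length $1$ is deleted from each colour. Otherwise let $\ell_n$ be the least length in $[\ell_{n-1},\bl_n)$ of a quasisingular string of colour $n$, and select that string. If there is none, put $\ell_n=\bl_n-1$; when this is finite, case (S) holds at $n$. For $a<n$, case (S) holds at $a$ if $\ell_a=\bl_a<\infty$. In case (S) the string selected by $\bl_a$ loses two boxes. In every other colour each selected string loses one box.
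\item \emph{Type $B_n^{(1)}$.} Each selected string of colour $a<n$ loses two boxes. Colour $n$ is treated as in ambient type $A$, except that a singular string of length $\ell_{n-1}-1$ is also eligible for $\ell_n$.
\end{itemize}
The shortened strings are made singular, with one exception. If two different strings of colour $n$ are shortened (case (Q,S)), then the one selected by $\bl_n$ is made quasisingular, unless the type is $B_n^{(1)}$ and $\bl_{n-1}=\bl_n$. All other riggings are kept. The letter returned is the one whose weight has been lost. This is ambiguous only for the letters $0$ and $\emptyset$ in type $D_{n+1}^{(2)}$, where $\emptyset$ is returned exactly in case (P).

In types $D_{n+1}^{(2)}$ and $B_n^{(1)}$, the spin map of~\cite{OSS} is
\begin{equation}\label{eq:spin}
\deltas=d^{-1}\circ\delta\circ(\delta\circ\beta)^{n-1}\circ d,
\end{equation}
and it returns the spin column whose weight has been lost. In type $D_{n+1}^{(2)}$, the map $d$ doubles all lengths and riggings and replaces each $B^{r,s}$ by $B^{r,2s}$. In type $B_n^{(1)}$, it does this at the nodes $a<n$ only and lands in type $A_{2n-1}^{(2)}$, so it is the identity on ambient rigged configurations.\footnote{The scaling factors of this map are printed as $1+\delta_{an}$ in~\cite{OSS}. They must be $2-\delta_{an}$ for $B^{n,1}$ to be sent to $B^{n,1}$.} In both types $d$ turns the spin column into a column of $n$ letters.

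Finally we recall how KR tableaux arise~\cite{SS}. Take a highest weight element of $B^{r,s}$ and the unique element of $\rc(B^{r,s})$ of the same weight. Apply $\gamma,\beta,\delta,\deltas$ until nothing is left. The returned elements form the reading word of the KR tableau. (The filling map of~\cite{SS} gives this word in closed form.) The other KR tableaux are obtained by applying the operators $f_a$, $a\in I_0$, to these words.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The bijection}\label{sec:bijection}

In this section we first show that $\Phi^X$ matches virtual paths with virtual rigged configurations. This defines $\Phi$. We then identify the four operations.

\subsection{Removing a column}

This subsection takes place in type $A$ or $D$.

\begin{lemma}\label{lem:column}
Let $w=b\ot w'$ be a path with $b\in B^{c,1}$.
\begin{enumerate}
\item If $\Phi^X(w)$ has no singular string of colour $c$, then $b=u$ and $\Phi^X(w')\approx\Phi^X(w)$.
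\item Suppose that $\Phi^X(w)$ has a singular string of colour $c$, but none of an adjacent colour. Then $b=f_cu$. To obtain $\Phi^X(w')$, remove a box from a shortest singular string of colour $c$, make it singular, and keep all other riggings.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c=1$ or $B^{c,1}$ is a spin column, then the first arrow of the walk has colour $c$ and any second arrow has an adjacent colour. This gives both claims.

Otherwise apply $\beta$ and then $\delta$. The walk selects the new strings of colours $1,\dots,c-1$ and reaches the letter $c$. In case~(1) it stops there. In case~(2) it selects a shortest singular string of colour $c$ and stops at the letter $c+1$. The new strings have now disappeared, and the leftmost factor is $B^{c-1,1}$.

This factor raises the coriggings of colour $c-1$ by one, and the box removed in case~(2) lowers them by at most one. So no string of colour $c-1$ is singular. By induction on $c$, part~(1) applies to $B^{c-1,1}$. Hence $b$ is the column $1,\dots,c-1,c$ in case~(1) and the column $1,\dots,c-1,c+1$ in case~(2).
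\end{proof}

\begin{lemma}\label{lem:pad}
Let $w\in\p(B)$. Then $\Phi^X(u^{c,s}\ot w)$ has the same lengths and riggings as $\Phi^X(w)$, while $\Phi^X(w\ot u^{c,s})$ has the same lengths and coriggings as $\Phi^X(w)$.
\end{lemma}

\begin{proof}
Regard the strings of $\Phi^X(w)$ as a rigged configuration for $B^{c,s}\ot B$. As long as any of the $s$ extra columns remains, no string of colour $c$ is singular. By Lemma~\ref{lem:column}(1), the corresponding path is $u^{c,s}\ot w$.

Now take the rigged configuration for $B\ot B^{c,s}$ with the lengths and coriggings of $\Phi^X(w)$. The maps $\delta,\deltas,\beta,\gamma$ select and create strings according to lengths and coriggings only, and the changes they cause in~\eqref{eq:vacancy} do not depend on the extra factor. So they act on this configuration as they act on $\Phi^X(w)$, until the factors of $B$ are used up. What remains is the empty configuration for $B^{c,s}$, which corresponds to $u^{c,s}$.
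\end{proof}

In the situation of Lemma~\ref{lem:column}, write $b=f_c^tu$. Let $M$ be the multiset of pairs $(j,y)$ of lengths and coriggings in colour $c$. By~\eqref{eq:vacancy}, removing the column has the following effect, which we call a \defn{step} $M\mapsto(t,M')$.
\begin{itemize}
\item If no pair has $y=0$, then $t=0$ and every $y$ decreases by one.
\item Otherwise $t=1$. The pair $(\ell,0)$ with $\ell$ least is selected. It becomes $(\ell-1,0)$ and is discarded if $\ell=1$. Any other pair $(j,y)$ becomes $(j,y-1)$ if $j<\ell$, and $(j,y+1)$ if $j\geqslant\ell$.
\end{itemize}
This is the $\mathfrak{sl}_2$ algorithm of~\cite{KKR}. A step is injective: when $t=1$, the number $\ell-1$ is the largest $j$ with $(j,0)\in M'$, or $0$ if there is no such $j$.

\begin{lemma}\label{lem:parity}
Suppose that two steps take $M$ to $M''$ and produce the digits $t_1t_2$.
\begin{enumerate}
\item $M$ satisfies $(E_0)$ if and only if $t_1t_2\neq01$ and $M''$ satisfies $(E_0)$.
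\item $M$ satisfies $(E_1)$ if and only if $t_1t_2\neq10$ and $M''$ satisfies $(E_1)$.
\item If $M$ satisfies both, then either nothing is selected or one pair is selected twice.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair selected in the first step is still singular if it survives. If it is discarded, all other coriggings increase. So $t_1t_2=10$ exactly when $(1,0)\in M$.

Each step changes the parity of $y$ in every unselected pair. Hence a pair selected never or twice keeps the parities of $j$ and $y$. The other possibilities are
\begin{align*}
(j,0)&\mapsto(j-1,\text{odd})&&\text{(selected in the first step only, $j\geqslant2$)},\\
(j,1)&\mapsto(j-1,0)&&\text{(selected in the second step only)},
\end{align*}
and the deletion of $(1,0)$ in the first step. Apart from this deletion, the parity of $j+y$ is always preserved, and $j+y$ is even for a discarded pair. This proves~(2).

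If $t_1t_2=01$, then $M$ contains a pair with $y=1$. If two different pairs are selected, then both $M$ and $M''$ contain a pair with $y$ odd. In all other cases the parity of every $y$ is preserved, and discarded pairs have $y=0$. This proves~(1) and~(3).
\end{proof}

\subsection{Reduction to rank one}

Here we also allow the trivial folding $\g=X$, in which $O_a=\{a\}$ and $\hB=B$. Write $\hu^{a}$ for the maximal element of $\hB^{a,1}$.

Say that $w\in\p(\hB)$ is \defn{isolated at $a$} if the leftmost factor of $B$ is $B^{a,1}$ and every string of $\Phi^X(w)$ whose colour is adjacent to a colour in $O_a$ has corigging at least $2$. Write $w=b\ot w'$ with $b\in\hB^{a,1}$.

The crystal $\hB^{a,1}$ consists of one or two columns. In kind V we first apply $\ls$ to see this, which adds one to the coriggings of the strings of colour $a$ and length $1$. Removing a column lowers adjacent coriggings by at most one, so Lemma~\ref{lem:column} applies to each column. Thus $\Phi^X(w')$ arises from $\Phi^X(w)$ by one or two steps with colours in $O_a$. The strings of all other colours keep their riggings, and $b$ is determined by the digits of the steps.

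\begin{lemma}\label{lem:reduction}
Let $\cS$ be a subset of the union of the sets $\p(\hB)$ over all $B$. Suppose that:
\begin{enumerate}
\item[(i)] $\cS$ contains the maximal elements;
\item[(ii)] $w\in\cS$ whenever $\cS$ contains $\hu^a\ot w$, $w\ot\hu^a$ or $R(w)$, for some $a$ or some $R$ permuting the factors $\hB^{r,s}$;
\item[(iii)] $b\ot w'\in\cS$ whenever $b\ot w'$ is isolated at some $a$ and $w'\in\cS$.
\end{enumerate}
Then $\cS$ contains every path.
\end{lemma}

\begin{proof}
If $\Phi^X(w)$ is empty, then $w$ is maximal by weight. Otherwise choose $a$ such that some string has its colour in $O_a$. We use induction on the total number of boxes, and then on the sum of the coriggings of the strings with colours in $O_a$.

Tensor $w$ on the right with $\hu^a$, and on the left with two copies of $\hu^{a'}$ for every $a'\neq a$. Then apply $R$ to move the new factor $\hB^{a,1}$ to the left end. By Lemma~\ref{lem:pad} and Theorem~\ref{thm:AD}, all lengths are unchanged, the coriggings in $O_a$ are unchanged, and all other coriggings are at least $2$. So the new path $b\ot w'$ is isolated at $a$.

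If some step selects a string, then $\Phi^X(w')$ has fewer boxes than $\Phi^X(w)$. If not, it has the same lengths and smaller coriggings in $O_a$. Either way $w'\in\cS$ by induction, and $w\in\cS$ by (iii) and~(ii).
\end{proof}

\begin{proposition}\label{prop:virtual}
A path $w\in\p(\hB)$ is virtual if and only if $\Phi^X(w)$ is virtual.
\end{proposition}

\begin{proof}
Let $\cS$ be the set of paths for which the equivalence holds. Condition~(i) is clear. The moves in~(ii) do not affect whether a path is virtual. By Theorem~\ref{thm:AD}, Lemma~\ref{lem:pad} and~\eqref{eq:corig}, they do not affect whether its rigged configuration is virtual.

For~(iii), let $w=b\ot w'$ be isolated at $a$. The path $w$ is virtual exactly when $b$ and $w'$ are. So it suffices to show that
\begin{equation}\label{eq:step}
\Phi^X(w)\text{ is virtual}\iff b\text{ and }\Phi^X(w')\text{ are virtual}.
\end{equation}
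Using~\eqref{eq:corig}, we test the condition at $a$ on coriggings and the conditions at all other nodes on riggings. The latter conditions are the same for $\Phi^X(w)$ and $\Phi^X(w')$. It remains to look at the node $a$.

In kind I there is no condition, and both $u$ and $f_au$ are virtual.

In kind II we have $b=f_c^tu\ot f_{c'}^{t'}u$, which is virtual exactly when $t=t'$. The colours $c$ and $c'$ each undergo one step, and they do not interact. Now~\eqref{eq:step} follows because a step is injective.

In kinds III--V, the element $b$ (or $\ls(b)$ in kind V) is $f_a^{t_1}u\ot f_a^{t_2}u$. The digits $00$, $01$, $11$ give $\hu^a$, $f_a\hu^a$, $f_a^2\hu^a$. So $00$ and $11$ are virtual, and $01$ is virtual exactly when $\gamma_a=1$, that is, in kind IV.

In kinds III and IV, the digits $10$ give the unique path of weight $\varpi_{n-1}+\varpi_{n+1}$ in $B^{n,1}\ot B^{n,1}$. It is virtual exactly when the crystal $B^{n,1}$ of type $\g$ has a classical component $B(\varpi_{n-1})$, where $\varpi_0=0$. This is so in type $A_{2n}^{(2)}$, where $B^{n,1}\cong\bigoplus_{k\leqslant n}B(\varpi_k)$. It is not so in type $A_{2n}^{(2)\dagger}$, where $B^{n,1}\cong B(2\varpi_n)$. Thus~\eqref{eq:step} is Lemma~\ref{lem:parity}(1) in kind III and Lemma~\ref{lem:parity}(2) in kind IV.

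In kind V, applying $\ls$ only affects strings of length $1$, and the condition at $a$ forbids such strings both before and after. The digits $10$ cannot occur, since no string of length $1$ and colour $a$ is singular after $\ls$. So~\eqref{eq:step} follows from parts (1) and (2) of Lemma~\ref{lem:parity} together.
\end{proof}

We can therefore define weight-preserving bijections
\begin{equation}\label{eq:Phi}
\Phi=\emb^{-1}\circ\,\Phi^X\circ\emb\colon\p(B)\to\rc(B).
\end{equation}
By Theorem~\ref{thm:AD} and Lemma~\ref{lem:pad}, they satisfy
\begin{equation}\label{eq:inherit}
\Phi\circ R=\Phi,\qquad\Phi(u\ot w)\approx\Phi(w)
\end{equation}
for every maximal element $u$.

\begin{example}
Let $n=1$ and $B=B^{1,1}\ot B^{1,1}$, so that $\hB=(B^{1,1})^{\ot4}$ in type $A_1^{(1)}$. The ambient paths of weight $2\varpi_1$ are $2111$, $1211$ and $1121$. Each has a single string, of length $1$, and the coriggings are $0$, $1$ and $2$. In type $A_2^{(2)}$ the virtual ones are $2111=\emb(\emptyset\ot1)$ and $1121=\emb(1\ot\emptyset)$, as $(E_0)$ predicts. In type $A_2^{(2)\dagger}$ the only virtual one is $1211=\emb(0\ot1)$, as $(E_1)$ predicts.
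\end{example}

The same reduction proves two known symmetries of type $A_N^{(1)}$ that we need. The \defn{flip} $B^{c,s}\to B^{N+1-c,s}$ is induced by the diagram automorphism fixing $0$. On rigged configurations it reverses the order of the colours. The \defn{doubling map} $d\colon B^{c,s}\to B^{c,2s}$ carries $e_i,f_i$ to $e_i^2,f_i^2$ and doubles $\varepsilon_i,\varphi_i$ for all $i$~\cite[Thm.~4.2]{O13}. On rigged configurations it doubles lengths and riggings, and hence coriggings. Both maps act factor by factor and preserve maximal elements, so they commute with $R$.

\begin{lemma}[{\cite[Thm.~5.7]{OSSh-vir} and~\cite{O15}}]\label{lem:sym}
In type $A_N^{(1)}$, the bijection $\Phi^X$ commutes with the flip and with the doubling map.
\end{lemma}

\begin{proof}
Let $\pi$ be either map. Apply Lemma~\ref{lem:reduction}, for the trivial folding, to the set of $w$ with $\Phi^X(\pi w)=\pi\Phi^X(w)$. Condition~(i) is clear, and (ii) follows from Theorem~\ref{thm:AD} and Lemma~\ref{lem:pad}.

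Let $w=b\ot w'$ be isolated, and let $\tilde b\ot\tilde w'$ be the path corresponding to $\pi\Phi^X(w)$. By Lemma~\ref{lem:column}, together with Lemma~\ref{lem:parity}(3) in the case of doubling, we have $\tilde b=\pi b$ and $\Phi^X(\tilde w')=\pi\Phi^X(w')$. If $w'$ lies in our set, then $\tilde w'=\pi w'$. This gives~(iii).
\end{proof}

\subsection{Removing a letter}

We write $[P]$ for $1$ if $P$ is true and $0$ otherwise.

\begin{proposition}\label{prop:delta}
If $w=b\ot w'$ is a path of type $\g$ with $b\in B^{1,1}$, then $\delta\Phi(w)=\Phi(w')$ and $\delta$ returns $b$.
\end{proposition}

\begin{proof}
Put $\rho=\Phi^X(\emb w)$. Removing $\hB^{1,1}$ by the ambient algorithm gives $\rho'=\Phi^X(\emb w')$. By Proposition~\ref{prop:virtual}, both $\rho$ and $\rho'$ are virtual. We compare $\rho'$ with the recipe of Section~\ref{sec:ops}. Identical strings are interchangeable, so in a tie we may let the algorithm select a string that has not yet been shortened. The claim about $b$ will follow by weight, except for the letter $\emptyset$, which we treat along the way.

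\smallskip
\emph{Type $A_{2n-1}^{(2)}$.} The ambient $\delta$ selects $\ell_1,\dots,\ell_{n-1}$, then $\bl_n$ in both colours $n$ and $n+1$, and then $\bl_{n-1},\dots,\bl_1$. This is the recipe.

\smallskip
\emph{Type $B_n^{(1)}$.} The factor $B^{1,2}$ is removed by $\gamma$ and two passes of the ambient $\delta$. The map $\gamma$ changes no corigging, since no string of colour $1$ has length $1$. The first pass makes the same selections as in the previous case, and the strings of colour $a<n$ that it shortens become odd. Now $\rho'$ has no odd strings in these colours, and a pass takes at most one box from each string. So in these colours the second pass shortens exactly the same strings, and leaves them singular. In colour $n-1$ it selects the lengths $\ell_{n-1}-1$ and $\bl_{n-1}-1$.

The first pass changes $p_j^{(n)}$ by $[\bl_n\leqslant j<\bl_{n-1}]-[\ell_{n-1}\leqslant j<\bl_n]$. Afterwards, the singular strings of colour $n$ with $\ell_{n-1}-1\leqslant j<\bl_n$ are the singular strings of $\rho$ of length $\ell_{n-1}-1$, the quasisingular strings of $\rho$ of length at least $\ell_{n-1}$, and the string just shortened. Hence the second pass selects the length $\ell_n$. In case (Q,S) it raises the corigging of the other shortened string from $0$ to $[\bl_n-1<\bl_{n-1}-1]$. This is the recipe.

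\smallskip
\emph{Ambient type $A$.} The factor $B^{1,1}\ot B^{2n-1,1}$ is removed in two passes. The first runs through the colours $1,\dots,2n-1$. By Lemma~\ref{lem:sym} the second is its mirror image, running through $2n-1,\dots,1$. Let $k_c$ and $k'_c$ be the lengths they select in colour $c$, with $k_0=k'_{2n}=1$ and $k_{2n}=k'_0=\infty$. The passes change $p_j^{(c)}$ by
\begin{equation}\label{eq:passes}
[k_c\leqslant j<k_{c+1}]-[k_{c-1}\leqslant j<k_c]
\quad\text{and}\quad
[k'_c\leqslant j<k'_{c-1}]-[k'_{c+1}\leqslant j<k'_c].
\end{equation}
Since $\rho$ is symmetric, $k_a=\ell_a$ for $a<n$ and $k_{2n-a}=\bl_a$ for $a\leqslant n$.

If $\bl_n=1$, then $k_c=1$ for all $c<2n$. The first pass returns $2n$ and leaves no singular string of colour $2n-1$, so the second selects nothing. This is case (P), and $\emb b=2n\ot u=\emb\emptyset$.

Now let $\bl_n>1$. We claim that for $1\leqslant a\leqslant n$,
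\begin{equation}\label{eq:claim}
k'_{2n-a}=\begin{cases}\bl_a-1&\text{if case (S) holds at $a$,}\\ \ell_a&\text{otherwise.}\end{cases}
\end{equation}
We use induction on $a$. If (S) holds at $a-1$, then $\ell_{a-1}=\bl_a=\bl_{a-1}$ and (S) holds at $a$. The second pass looks for a length at least $\bl_a-1$, and finds the string just shortened.

Otherwise it looks for a length at least $\ell_{a-1}$. We may assume that $\ell_{a-1}$ is finite, and then $\ell_{a-1}<\bl_a$. If $a=n$, then by~\eqref{eq:passes} the singular strings with lengths in $[\ell_{n-1},\bl_n)$ are now the quasisingular strings of $\rho$ and the string just shortened. This gives~\eqref{eq:claim}. If $a<n$, then the strings of $\rho$ of colour $2n-a$ and length less than $\bl_{a+1}$ have kept their coriggings. So the second pass selects $\ell_a$ if $\ell_a<\bl_{a+1}$, and nothing if $\ell_a=\infty$. In the remaining case $\ell_a=\bl_{a+1}=\bl_a$ is finite, (S) holds at $a$, and the pass selects the string just shortened. This proves~\eqref{eq:claim}. In particular the second pass selects a string whenever the first one does, so $b\neq\emptyset$.

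Since $\rho'$ is symmetric, it suffices to compare the colours $c\geqslant n$. By~\eqref{eq:claim} the correct strings are shortened there, and those shortened in the second pass are singular. A string shortened only in the first pass has length $j=k_c-1\geqslant k'_c$. By~\eqref{eq:passes} its final corigging is $[j<k'_{c-1}]$. For $c>n$ this is $0$, since $k'_{c-1}<k_{c-1}\leqslant k_c$. For $c=n$ we are in case (Q,S), so $k'_{n+1}=\ell_{n-1}=k_{n-1}$. The symmetry of $\rho'$ then forces $k'_{n-1}=k_{n+1}\geqslant k_n$, and the corigging is $1$. This is the recipe.
\end{proof}

\subsection{Splitting the leftmost factor}

This subsection takes place in type $\g$. The first lemma transfers an identity from a single factor to arbitrary tensor products.

\begin{lemma}\label{lem:local}
Let $v\in\p(B)$ and $v'\in\p(B')$ satisfy $\Phi(v)\approx\Phi(v')$. Let $F$ be a product of operators $f_a$, $a\in I_0$, with $Fv\neq0\neq Fv'$. If $Fv\ot w$ and $Fv'\ot w$ are paths, then
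\[
\Phi(Fv\ot w)\approx\Phi(Fv'\ot w).
\]
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be the maximal elements of $B$ and $B'$. By~\eqref{eq:inherit}, the paths $R(u'\ot v)$ and $u\ot v'$ in $B\ot B'$ have the same rigged configuration, so they are equal. Applying $F$ and using~\eqref{eq:tail} gives $R(u'\ot Fv)=u\ot Fv'$. Hence the paths $u'\ot Fv\ot w$ and $u\ot Fv'\ot w$ are related by an $R$-matrix. Now apply~\eqref{eq:inherit} again.
\end{proof}

For $r\geqslant2$, let $z_r\in B^{1,1}\ot B^{r-1,1}$ be the path $r\ot u^{r-1,1}$, whose left factor is the letter $r$.

\begin{lemma}\label{lem:beta}
If the leftmost factor of $w\in\p(B)$ is a column of $r\geqslant2$ letters, then $\beta\Phi(w)\approx\Phi(z_r\ot w)$.
\end{lemma}

\begin{proof}
Regard the strings of $\beta\Phi(w)$ as a rigged configuration $\rho$ for $B^{1,1}\ot B^{r-1,1}\ot B$. At the nodes $a<r$, the vacancy numbers of $\rho$ are those of $\beta\Phi(w)$, so the added strings are singular. At the node $r$ they exceed those of $\Phi(w)$, because of the string added at $r-1$. For $r=n$ in ambient type $A$, the ambient excess is $2$. So $\delta$ can select no string at the node $r$.

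Therefore $\delta$ deletes the added strings and returns the letter $r$. What is left is $\Phi(u^{r-1,1}\ot w)$ by~\eqref{eq:inherit}. By Proposition~\ref{prop:delta}, $\rho=\Phi(z_r\ot w)$.
\end{proof}

\subsection{Main theorem}

We can now prove the main theorem of~\cite{OSS}. In types $A_n^{(1)}$ and $D_n^{(1)}$, the map $\emb$ is the identity.

\begin{theorem}\label{thm:main}
Let $\g$ be of nonexceptional affine type. There is a unique family of bijections $\Phi\colon\p(B,\lambda)\to\rc(B,\lambda)$, indexed by the tensor products $B$ of KR crystals and the weights $\lambda$, such that
\[
\Phi^X\circ\emb=\emb\circ\,\Phi.
\]
It sends the empty path to the empty rigged configuration. The diagram
\[
\begin{CD}
\p(B) @>{\Phi}>> \rc(B)\\
@V{\lx}VV @VV{\xi}V\\
\p(\lx(B)) @>{\Phi}>> \rc(\lx(B))
\end{CD}
\]
commutes in each of the following situations:
\begin{enumerate}
\item[(1)] the leftmost factor of $B$ is $B^{1,1}$, and $(\lx,\xi)=(\lh,\delta)$;
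\item[($1'$)] it is a spin column, and $(\lx,\xi)=(\lhs,\deltas)$;
\item[(2)] it is a nonspin $B^{r,1}$ with $r\geqslant2$, and $(\lx,\xi)=(\lb,\beta)$;
\item[(3)] it is $B^{r,s}$ with $s\geqslant2$, and $(\lx,\xi)=(\ls,\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:AD} we may assume that $\g$ is one of the six folded types. The bijection is given by~\eqref{eq:Phi}, and it is unique because $\emb$ is injective. Part~(1) is Proposition~\ref{prop:delta}.

For a highest weight element $v$ of $B^{r,s}$ with $s\geqslant2$, put $\ls'(v)=\Phi^{-1}\gamma\Phi(v)$. For a highest weight element $v$ of a column of $r\geqslant2$ letters, put $\lb'(v)=\Phi^{-1}\beta\Phi(v)$. These are paths of the same weight as $v$, so $\ls'$ and $\lb'$ extend to embeddings of classical crystals. We first prove (2) and (3) with these maps in place of $\lb$ and $\ls$.

Let $b\ot w$ be a path with leftmost factor $b=Fv$, where $v$ is highest weight and $F$ is a product of operators $f_a$. Since $\Phi(\ls'v)\approx\Phi(v)$, Lemma~\ref{lem:local} gives
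\[
\Phi(\ls'(b)\ot w)\approx\Phi(b\ot w),
\]
which is~(3). By Lemma~\ref{lem:beta} we have $\Phi(\lb'v)\approx\Phi(z_r\ot v)$, and $F(z_r\ot v)=z_r\ot b$ by~\eqref{eq:tail}. So Lemmas~\ref{lem:local} and~\ref{lem:beta} give
\[
\Phi(\lb'(b)\ot w)\approx\Phi(z_r\ot b\ot w)\approx\beta\Phi(b\ot w),
\]
which is~(2).

For~($1'$), let $w=b\ot w'$ with $b$ a spin column, and consider the map $d$ of~\eqref{eq:spin} on the ambient level. It commutes with $\Phi^X$, trivially in type $B_n^{(1)}$ and by Lemma~\ref{lem:sym} in type $D_{n+1}^{(2)}$. The configuration $d\Phi^X(\emb w)$ is virtual for the target type of $d$. By Proposition~\ref{prop:virtual}, so is the path $d(\emb w)$, and its leftmost factor is a column of $n$ letters. By (1) and (2) in the target type, $\delta\circ(\delta\circ\beta)^{n-1}$ deletes this factor. What remains is $\Phi^X(d\emb w')=d\Phi^X(\emb w')$. This proves~($1'$).

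It remains to identify $\ls'$ and $\lb'$. For $b\in B^{r,s}$, let $T(b)$ be the word obtained by splitting $b$ and all its pieces with $\ls'$ and $\lb'$ until only letters or spin columns are left. The map $T$ commutes with the classical crystal operators. If $b$ is highest weight, the four diagrams show that $T(b)$ is the sequence returned by the algorithm on $\Phi(b)$, which is the reading word of the KR tableau of $b$. Hence $T(b)$ is that reading word for every $b$. By construction, $T(b)$ is the concatenation of the words of the two factors of $\ls'(b)$, or of $\lb'(b)$ when $s=1$. So $\ls'=\ls$ and $\lb'=\lb$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of $\Phi$ and $X=M$}\label{sec:XM}

The $R$-invariance of $\Phi$ is contained in~\eqref{eq:inherit}. A rigged configuration of weight $\lambda$ generates a copy of $B(\lambda)$ under the crystal operators of~\cite{SS}, so $\Phi$ extends uniquely to an isomorphism of classical crystals. We finish with the statistics. This deduction follows the same lines as in~\cite[\S4]{OSS}, and we include it for completeness.

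Let $\cc$ be the cocharge~\cite{HKOTT,OSSh-Kl}, and let $\theta$ exchange riggings with coriggings. Let $D$ be the intrinsic energy, with the sign that makes it nonnegative. It is given by
\begin{equation}\label{eq:energy}
D=\sum_{i<j}H_iR_{i+1}\cdots R_{j-1}+\sum_jD_jR_1\cdots R_{j-1},
\end{equation}
where the factors are numbered from the right and $D_j$ is the energy of the $j$-th KR crystal, evaluated in the rightmost position. The local energy $H$ vanishes on the maximal element and is constant along classical arrows. Along a $0$-arrow it changes by $0$ or $\pm1$, according to the factors on which $e_0$ acts before and after $R$. We quote four facts.
\begin{enumerate}
\item[(a)] $D=\cc\circ\,\theta\circ\Phi^X$ in types $A$ and $D$~\cite{KSS,OSSS}.
\item[(b)] $\cc\circ\emb=\gamma_0\cc$~\cite[Thm.~4.2]{OSSh-Kl}.
\item[(c)] The weight-preserving bijection $\p(B^{r,s})\to\rc(B^{r,s})$ carries $D$ to $\cc$~\cite[\S4]{SS}.
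\item[(d)] Formula~\eqref{eq:energy} remains valid when the factors are themselves tensor products of KR crystals~\cite[\S2]{OSSh-vir}.
\end{enumerate}

\begin{theorem}
In every nonexceptional affine type, $D=\cc\circ\,\theta\circ\Phi$.
\end{theorem}

\begin{proof}
The map $\emb$ scales riggings and coriggings alike, so it commutes with $\theta$. By (a), (b) and Theorem~\ref{thm:main}, we have $D\circ\emb=\gamma_0\cc\circ\,\theta\circ\Phi$. It therefore suffices to show that $D\circ\emb=\gamma_0D$.

For a single factor this follows from~(c), since $\theta$ fixes the unique rigged configuration of each weight. Next consider two factors. The map $\emb$ multiplies $\varepsilon_0$ and $\varphi_0$ by $\gamma_0$ on each of them. So all $\gamma_0$ steps of the ambient operator $e_0^{\gamma_0}$ act on the factor on which $e_0$ acts in type $\g$, both before and after $R$. By connectedness, $H\circ\emb=\gamma_0H$. Since $\emb$ commutes with $R$, the claim follows from~\eqref{eq:energy} and~(d).
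\end{proof}

\begin{corollary}[$X=M$]
For every tensor product $B$ of KR crystals of nonexceptional affine type and every dominant weight $\lambda$,
\[
\sum_{w\in\p(B,\lambda)}q^{D(w)}=\sum_{\rho\in\rc(B,\lambda)}q^{\cc(\rho)}.
\]
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
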